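\documentclass[12pt, a4paper]{scrartcl}

\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Ad}{Ad}

\title{Stiefel--Whitney classes and ergodicity of frame flows without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We show that a non-ergodic frame flow restricts the characteristic classes of a closed oriented manifold $M$ with Anosov geodesic flow. In dimension $6$ the manifold is almost complex, in dimension $7$ it is spin, and in every even dimension $n\geq 6$ its Stiefel--Whitney classes satisfy explicit relations. This proves Brin's holonomy conjecture, with no pinching assumption, on all manifolds violating these conditions. As an application, in every dimension $n\geq 5$ not divisible by $8$ there is a closed oriented hyperbolic manifold on which every negatively curved metric has a Bernoulli frame flow.
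\end{abstract}

\tableofcontents

\section{Introduction}

The frame flow of a closed oriented Riemannian $n$-manifold $M$ moves an oriented orthonormal frame by parallel transport in the direction of its first vector. In negative curvature it is a basic example of a partially hyperbolic flow. It cannot be ergodic if the holonomy group is smaller than $SO(n)$. Brin \cite[Conjecture 2.9]{brin:82} conjectured that it is ergodic, and even Bernoulli, whenever the curvature is negative and the holonomy group is $SO(n)$.

Brin and Gromov \cite{brin-gromov:80} proved ergodicity when $n$ is odd and different from $7$. Their argument is topological: a proper ergodic component reduces the structure group of the tangent bundle of the sphere $S^{n-1}$, and no such reduction exists in these dimensions.

For even $n$ and for $n=7$ such reductions do exist. Apart from generic ergodicity \cite{brin:82}, progress in these dimensions has come from pinching the curvature. Brin and Karcher \cite{brin-karcher:84} and Burns and Pollicott \cite{burns-pollicott:03} treated pinching constants close to $1$. Ceki\'c, Lefeuvre, Moroianu and Semmelmann \cite{clms:24} lowered the constants considerably by means of a twisted Pestov identity, and Zhang and Zhang \cite{zhang-zhang:26} recently reached strict $1/4$-pinching in all dimensions. We refer to \cite{clms:22} for a survey.

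Here we prove ergodicity in even dimensions and in dimension $7$ under assumptions on the topology of $M$ alone. They apply to all negatively curved metrics on $M$ at once, and more generally to all smooth metrics with Anosov geodesic flow, which we call \emph{Anosov metrics}. We write $w_i\in H^i(M;\Z_2)$ for the Stiefel--Whitney classes of $M$.

\begin{thm}\label{thm:main}
Let $M$ be a closed connected oriented manifold of dimension $n\geq 5$ which carries an Anosov metric with non-ergodic frame flow. Then $n$ is even or equal to $7$, and the following holds:
\begin{itemize}
\item[(i)] If $n=6$, then $M$ admits an almost complex structure.
\item[(ii)] If $n=7$, then $M$ is spin.
\item[(iii)] If $n\equiv 2\pmod 4$, then $w_3=0$. If moreover $n\neq 134$, then $w_i=0$ for all odd $i$.
\item[(iv)] If $n\equiv 4\pmod 8$, then $w_5=0$.
\item[(v)] If $n\equiv 0\pmod 8$, then $w_3=a\,w_2$ for some $a\in H^1(M;\Z_2)$.
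\end{itemize}
\end{thm}

For instance, the frame flow is ergodic on every closed oriented negatively curved $7$-manifold which is not spin, and on every such $6$-manifold which is not almost complex. Together with known constructions of hyperbolic manifolds \cite{mrs:20, chen:25, brr:26}, Theorem \ref{thm:main} gives the following.

\begin{cor}\label{cor:examples}
Let $n\geq 5$ be not divisible by $8$. Then there is a closed oriented hyperbolic $n$-manifold on which the frame flow of every Anosov metric is ergodic and Bernoulli.
\end{cor}

The new cases are $n=7$ and the even dimensions. We do not prove Brin's conjecture in full. Theorem \ref{thm:main} says nothing in dimension $4$, nor about manifolds which satisfy its conclusions (see Remark \ref{rmk:limits}).

The proof starts from the transitivity group, as in \cite{brin-gromov:80}, and uses the list of structure groups on spheres from \cite{clms:24, clms:22}. Reversing geodesics preserves the class of flow-invariant functions. In \cite{clms:24, zhang-zhang:26} this symmetry appears as the parity of invariant tensors. We use it to push the reduction down to the projective tangent bundle $PM$, and we study it over all of $PM$ rather than over one fibre. The main step, Lemma \ref{lem:constant}, shows that the Stiefel--Whitney classes of a subbundle of the vertical tangent bundle of $PM$, of less than half the rank, come from $M$. Splittings of the tangent bundle of a single projective space were studied in \cite{ghs:82}. The lemma is an elementary instance of the constraints which Steenrod operations impose on products with $\R P^\infty$ (compare \cite{lannes:92}).

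Section 2 fixes the notation for the bundles $FM$ and $PM$. In Section 3 we construct the reduction over $PM$ and list the possible cases. Section 4 contains the cohomological computations in the reducible case. In Section 5 we treat the three exceptional groups and prove Theorem \ref{thm:main} and Corollary \ref{cor:examples}.

\section{The bundles $FM$ and $PM$, the frame flow and characteristic classes}

Throughout, $M$ is a closed connected oriented manifold of dimension $n\geq 5$ with an Anosov metric. Cohomology has coefficients in $\Z_2$, unless stated otherwise.

\subsection{The frame flow and time reversal}

Let $SM$ be the unit tangent bundle, $PM=SM/\pm 1$ the projective tangent bundle and $FM$ the bundle of oriented orthonormal frames $f=(v_1,\ldots,v_n)$. The frame flow $\Phi_t$ transports $f$ along the geodesic with initial velocity $v_1$. Ergodicity refers to the natural smooth measure on $FM$.

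We embed $O(n-1)$ in $SO(n)$ by $h\mapsto\operatorname{diag}(\det h,h)$. Then
\[
SM=FM/SO(n-1)\qquad\mbox{and}\qquad PM=FM/O(n-1).
\]
An element of determinant $-1$ reverses the first vector, so that
\begin{equation}\label{eq:reversal}
\Phi_t(f\cdot h)=\Phi_{(\det h)t}(f)\cdot h\qquad\mbox{for all } h\in O(n-1).
\end{equation}
The pullback of $TM$ to $PM$ splits as $L\oplus N$, where $L_{[v]}=\R v$ and $N_{[v]}=v^\perp$. These bundles are associated to $FM\to PM$ by the determinant and by the standard representation of $O(n-1)$, respectively. The vertical tangent bundle of $PM$ is $N\otimes L$.

\subsection{Stiefel--Whitney polynomials}

For a real vector bundle $V$ of rank $k$ we set
\[
W_V(t)=t^k+w_1(V)t^{k-1}+\ldots+w_k(V).
\]
By the splitting principle we may write $W_V(t)=\prod_i(t+\alpha_i)$ with classes $\alpha_i$ of degree one. Hence $W_V$ is multiplicative under direct sums, and $W_{V\otimes\ell}(t)=W_V(t+w_1(\ell))$ for every line bundle $\ell$. The total Steenrod square $\Sq$ is a ring homomorphism with $\Sq\alpha_i=\alpha_i+\alpha_i^2$, and therefore
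\begin{equation}\label{eq:steenrod}
W_V(t)\,W_V(t+1)=(\Sq W_V)(t^2+t),
\end{equation}
where $\Sq$ acts on the coefficients of the polynomial.

Let $R=H^*(M)$, let $R^+$ be the ideal of classes of positive degree, and let $W=W_{TM}$. Note that $w_1=0$. With $x=w_1(L)$, the projective bundle formula reads
\[
H^*(PM)=R[x]/(W(x)).
\]
In particular, $1,x,\ldots,x^{n-1}$ is a basis of $H^*(PM)$ over $R$. Since $(L\oplus N)\otimes L$ is the sum of a trivial line bundle and $N\otimes L$, the total Stiefel--Whitney classes satisfy
\begin{equation}\label{eq:total}
(1+x)\,w(N)=\sum_{i=0}^n w_i\qquad\mbox{and}\qquad w(N\otimes L)=\sum_{i=0}^n w_i\,(1+x)^{n-i}.
\end{equation}

\section{Reduction of the structure group over $PM$}

In this section we show that a non-ergodic frame flow reduces the structure group of $N$, and we determine the possible reductions.

\subsection{Preliminary results}

We need two known results. The first is due to Brin \cite{brin:75}. For the present generality see \cite[Propositions 2.1 and 2.2]{clms:22} and \cite{lefeuvre:23}.

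\begin{prop}\label{prop:brin}
If the frame flow is not ergodic, then $FM\to SM$ has a continuous flow-invariant principal subbundle whose structure group is a proper closed subgroup $H\subset SO(n-1)$.
\end{prop}

Such a subbundle gives a continuous flow-invariant surjection $FM\to H\backslash SO(n-1)$. Hence there is a non-constant continuous flow-invariant function on $FM$, and this is all that we use.

The second result rests on work of Adams, Leonard \cite{leonard:71}, and \v{C}adek and Crabb \cite{cadek-crabb:06}. It is contained in \cite[Proposition 3.1]{clms:22}, see also \cite[Section 3]{clms:24}.

\begin{prop}\label{prop:spheres}
Suppose that the structure group of $TS^{n-1}$ reduces to a proper closed connected subgroup $G\subset SO(n-1)$. Then, up to conjugation, one of the following holds:
\begin{itemize}
\item[(a)] $n$ is even and $G$ acts reducibly on $\R^{n-1}$;
\item[(b)] $n=7$ and $G\subset U(3)$;
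\item[(c)] $n=8$ and $G\subset G_2$;
\item[(d)] $n=134$ and $G$ is contained in the adjoint group $\Ad(E_7)\subset SO(133)$.
\end{itemize}
\end{prop}

\subsection{The reduction}

\begin{lemma}\label{lem:reduction}
If the frame flow is not ergodic, then $FM\to PM$ reduces to a closed subgroup $K\subset O(n-1)$ whose identity component $K^0$ is a proper subgroup of $SO(n-1)$. Moreover, $TS^{n-1}$ reduces to $K^0$.
\end{lemma}

\begin{proof}
We call two frames equivalent if every continuous flow-invariant function takes the same value on both. The quotient $\Omega$ of $FM$ by this relation is compact and Hausdorff, and the projection $FM\to\Omega$ is constant along the flow. By Proposition \ref{prop:brin}, $\Omega$ is not a point.

By (\ref{eq:reversal}), the whole group $O(n-1)$ preserves the set of continuous flow-invariant functions. Therefore it acts continuously on $\Omega$, and the projection is equivariant.

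The geodesic flow is ergodic, so it has a dense orbit. If the first vector of $f$ lies on this orbit, the frames $\Phi_t(f)\cdot h$ with $t\in\R$ and $h\in SO(n-1)$ are dense in $FM$. Thus $SO(n-1)$ has a dense orbit in $\Omega$. This orbit is compact, hence equal to $\Omega$.

It follows that $\Omega\cong K\backslash O(n-1)$ for a closed subgroup $K$ which does not contain $SO(n-1)$. The equivariant map $FM\to\Omega$ is a reduction of $FM\to PM$ to $K$. The pullback of $N$ to a fibre of $SM$ is $TS^{n-1}$. Since the sphere is simply connected, its $K$-structure reduces further to $K^0$.
\end{proof}

The group $K$ may be disconnected, and it may act irreducibly when $K^0$ does not. Passing to an arbitrary finite cover could destroy the Stiefel--Whitney classes. The next proposition shows that a cover of odd degree is enough.

\begin{prop}\label{prop:cases}
If the frame flow is not ergodic, then one of the following holds:
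\begin{itemize}
\item[(a)] $n$ is even and, after replacing $M$ by a connected cover of odd degree, $N=E\oplus E'$ with $1\leq\operatorname{rank}E\leq (n-2)/2$;
\item[(b)] $n=7$ and $N\cong N\otimes L$;
\item[(c)] $n=8$ and the structure group of $N\otimes L$ reduces to $G_2$;
\item[(d)] $n=134$ and the structure group of $N\otimes L$ reduces to $\Ad(E_7)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $Q\to PM$ be the principal $K$-bundle of Lemma \ref{lem:reduction}. We apply Proposition \ref{prop:spheres} to $K^0$.

Suppose first that $n$ is even and $K^0$ is reducible. Let $K_2\subset K$ be the preimage of a Sylow $2$-subgroup of $K/K^0$. There is a chain of subgroups from $K^0$ to $K_2$, each of index two in the next. Reducibility passes up this chain. Indeed, let $G'\subset G$ be one step and let $g\in G\setminus G'$. If $G'$ is reducible, it preserves a subspace $V$ with $1\leq\dim V\leq (n-2)/2$, because $n-1$ is odd. Then $V+gV$ is a proper $G$-invariant subspace. Hence $K_2$ is reducible.

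The covering $Q/K_2\to PM$ has odd degree, so it has a component $P'$ of odd degree. Over $P'$ the bundle $N$ splits as required. The kernel of the surjection $\pi_1(PM)\to\pi_1(M)$ has order at most two, so it fixes a point in a fibre of $P'\to PM$. Being normal, it fixes the whole fibre. Therefore $P'=PM'$ for a connected cover $M'\to M$ of odd degree, which gives (a).

Let $n=7$ and let $J$ be the complex structure on $\R^6$ fixed by $U(3)$. The bundle $TS^6$ has non-zero Euler class and so it does not split. Hence $K^0$ is irreducible. Its commutant is a division algebra which contains $J$ and whose dimension divides $6$, so it equals $\R\oplus\R J$. Consequently $hJh^{-1}=\pm J$ for $h\in K$. Since $J$ and $-J$ induce opposite orientations of $\R^6$, the sign is $\det h$. Thus $J$ defines an isomorphism $N\cong N\otimes L$, which gives (b).

In the remaining cases $n\in\{8,134\}$ and $K^0$ is irreducible. The bundle $N\otimes L$ has structure group $K'=\{(\det h)h\mid h\in K\}\subset SO(n-1)$, and $K'$ normalises $K^0$.

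Let $K^0\subset G_2$ and let $\varphi$ be the $3$-form with stabiliser $G_2$. As a representation of $G_2$,
\[
\Lambda^3\R^7\cong\R\varphi\oplus\R^7\oplus S^2_0\R^7 .
\]
By irreducibility, $K^0$ fixes no non-zero vector in the last two summands. Hence every $k\in K'$ maps $\varphi$ to $\pm\varphi$. The minus sign would give $-k\in G_2$, although $\det(-k)=-1$. So $K'\subset G_2$, which gives (c).

Finally, let $K^0\subset\Ad(E_7)$. The Lie algebra of $K^0$ is a non-zero invariant subspace of $\mathfrak{e}_7=\R^{133}$, so $K^0=\Ad(E_7)$. All automorphisms of this group are inner, and its centraliser in $SO(133)$ is trivial by Schur's lemma. Hence $K'=\Ad(E_7)$, which gives (d).
\end{proof}

\section{Splittings of the bundle $N$}

In this section $n$ is even, and we assume that $N=E\oplus E'$ over $PM$, where the rank $r$ of $E$ satisfies $1\leq r\leq (n-2)/2$.

\subsection{General formula}

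Let $e=W_{E\otimes L}$ and $e'=W_{E'\otimes L}$. Their coefficients have degree less than $n$, so they lift uniquely to $R[x]$. We regard $e$ and $e'$ as elements of $R[x][t]$. We claim that in this polynomial ring
\begin{equation}\label{eq:factor}
W(t+x)+W(x)=t\,e(t)\,e'(t).
\end{equation}
Indeed, the Whitney sum formula for $(L\oplus E\oplus E')\otimes L$ gives this identity in $H^*(PM)[t]$. The coefficients of the positive powers of $t$ have degree less than $n$, so they already agree in $R[x]$. The constant terms are zero on both sides.

\begin{lemma}\label{lem:constant}
The polynomial $e$ does not depend on $x$, i.e., $e\in R[t]$.
\end{lemma}

\begin{proof}
We extend $\Sq$ to $R[x]$ by $\Sq x=x+x^2$. By (\ref{eq:steenrod}), the identity
\begin{equation}\label{eq:sq_e}
e(t)\,e(t+1)=(\Sq e)(t^2+t)
\end{equation}
holds in $H^*(PM)[t]$. Both sides have degree at most $2r<n$ in $x$, so it holds in $R[x][t]$.

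We first reduce modulo $R^+$. The reduction $\bar e$ is a homogeneous polynomial in $t$ and $x$, monic in $t$. Over an algebraic closure of $\Z_2$ we can write $\bar e=\prod_{i=1}^r(t+c_ix)$, and (\ref{eq:sq_e}) becomes
\[
\prod_{i=1}^r(t+c_ix)(t+1+c_ix)=\prod_{i=1}^r\big(t^2+t+c_i(x^2+x)\big).
\]
Setting $t=c_jx$ we find an index $i$ with $c_j^2x^2+c_jx=c_i(x^2+x)$. Hence $c_j\in\{0,1\}$. By (\ref{eq:factor}), $\bar e$ divides $(t+x)^n+x^n$, which does not vanish at $t=x$. So all $c_j$ are zero and $\bar e=t^r$.

Now let $d$ be the degree of $e$ in $x$, and let $c(t)\in R[t]$ be the coefficient of $x^d$. Comparing the coefficients of $x^{2d}$ in (\ref{eq:sq_e}) we obtain
\begin{equation}\label{eq:top}
c(t)\,c(t+1)=(\Sq c)(t^2+t).
\end{equation}
Assume that $d>0$. Then $c\in R^+[t]$, because $\bar e=t^r$. Let $m\geq 1$ be the least integer for which the component $c_{(m)}\in H^m(M)[t]$ of $c$ is non-zero. The component of the right-hand side of (\ref{eq:top}) in $H^m(M)[t]$ is $c_{(m)}(t^2+t)\neq 0$. The coefficients of the left-hand side have no components of degree less than $2m$. This is a contradiction, so $d=0$.
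\end{proof}

We can therefore form the ring $A=R[t]/(e)$. Let $a\in A$ be the class of $t$. Since $e$ is monic of degree $r\geq1$, the ring $A$ is a free $R$-module with basis $1,a,\ldots,a^{r-1}$. In particular, $R\subset A$.

\begin{thm}\label{thm:relations}
For $0\leq d\leq n-1$ the following relation holds in $A$:
\begin{equation}\label{eq:relations}
\sum_{i=0}^{d}\binom{n-i}{d+1-i}\,w_i\,a^{d-i}=0.
\end{equation}
\end{thm}

\begin{proof}
Dividing (\ref{eq:factor}) by $t$ we have
\[
\sum_{i=0}^{n-1}\sum_{k=1}^{n-i}\binom{n-i}{k}w_i\,t^{k-1}x^{n-i-k}=e(t)\,e'(t).
\]
The homomorphism $R[x][t]\to A[x]$ with $t\mapsto a$ sends the right-hand side to zero. Relation (\ref{eq:relations}) is the coefficient of $x^{n-1-d}$.
\end{proof}

\subsection{Consequences for the Stiefel--Whitney classes}

\begin{cor}\label{cor:classes}
Under the assumption of this section the following holds:
\begin{itemize}
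\item[(i)] If $n\equiv 2\pmod 4$, then $E\cong L$ and $w_i=0$ for all odd $i$.
\item[(ii)] If $n\equiv 4\pmod 8$, then $w_5=0$.
\item[(iii)] If $n\equiv 0\pmod 8$, then $w_3\in H^1(M)\cdot w_2$.
\end{itemize}
\end{cor}

\begin{proof}
Recall that $w_1=0$. All binomial coefficients are computed modulo $2$ by Lucas' theorem.

(i) Since $\binom n2$ is odd, relation (\ref{eq:relations}) for $d=1$ gives $a=0$. Hence $r=1$ and $e=t$. This means that $w_1(E\otimes L)=0$, so $E\cong L$. Relation (\ref{eq:relations}) now reads $(n-d)w_d=0$, and $n-d$ is odd when $d$ is odd.

(ii) For $d=5$ the relation is
\[
\binom n6a^5+\binom{n-2}4w_2a^3+\binom{n-3}3w_3a^2+\binom{n-4}2w_4a+(n-5)w_5=0 .
\]
If $n\equiv 4\pmod 8$, the four binomial coefficients are even and $n-5$ is odd.

(iii) For $d=3$ the relation is
\[
\binom n4a^3+\binom{n-2}2w_2a+(n-3)w_3=0 .
\]
If $8$ divides $n$, it says that $w_3=a\,w_2$ in $A$. If $r=1$, then $A=R$ and $a\in H^1(M)$. If $r\geq 2$, then $1$ and $a$ are independent over $R$, and so $w_2=w_3=0$.
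\end{proof}

\subsection{Dimension six}

In dimension $6$ a secondary characteristic class gives an integral refinement.

\begin{prop}\label{prop:six}
If $n=6$, then $w_2$ is the reduction of an integral class.
\end{prop}

\begin{proof}
By Corollary \ref{cor:classes}, the pullback of $E$ to $SM$ is a trivial line bundle. Hence we can choose a unit vector $u(v)\perp v$ depending continuously on $v\in SM$.

Let $\gamma$ be the universal bundle over $B=BSO(6)$, let $S(\gamma)$ be its sphere bundle, and let $Y\simeq BSO(4)$ be its bundle of orthonormal $2$-frames. The pair $(v,u(v))$ defines a map $SM\to Y$ covering the classifying map $M\to B$.

Let $X\to B$ be the pullback under $w_4$ of the fibration $K(\Z,4)\to K(\Z_2,4)$. Its fibre is a $K(\Z,4)$, and $X$ carries a class $\iota\in H^4(X;\Z)$ which reduces to $w_4$. The Euler class of the universal rank four bundle on $Y$ also reduces to $w_4$. So it defines a lift $Y\to X$ under which $\iota$ pulls back to this Euler class. Relative groups below are those of mapping cylinders.

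Let $DM$ be the unit disc bundle of $M$. By the Thom isomorphism, $H^5(DM,SM;\Z)=0$. Therefore the composite $SM\to Y\to X$ extends to a lift of $DM\to B$. We obtain maps of pairs
\[
(DM,SM)\longrightarrow(X,Y)\longrightarrow(B,S(\gamma)).
\]
Let $U\in H^6(X,Y)$ be the pullback of the Thom class of $\gamma$. It restricts to $w_6$ on $X$, and it pulls back to the Thom class of $TM$.

On $Y$ the Pontryagin class $p_2$ is the square of the Euler class \cite[Corollary 15.8]{milnor-stasheff:74}. Hence $p_2-\iota^2$ is the image of a class $\theta\in H^8(X,Y;\Z)$. Let $j$ denote the map in cohomology induced by the inclusion $\Z_2\to\Z_4$. Wu's formula (see \cite{thomas:60}) states that the Pontryagin square of $w_4$ in $H^8(B;\Z_4)$ is $p_2+j(w_2w_6)$. On $X$ this Pontryagin square equals $\iota^2$ modulo $4$. Consequently
\[
(\theta\bmod 4)-j(w_2U)\in H^8(X,Y;\Z_4)
\]
restricts to zero on $X$, and so it is the coboundary of a class in $H^7(Y;\Z_4)$.

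All torsion in $H^*(BSO(4);\Z)$ has order two, and $H^7(BSO(4);\Z)$ is finite. Hence every class in $H^7(Y;\Z_4)$ has the form $j(z)+(\beta z'\bmod 4)$, where $z$ and $z'$ are classes modulo $2$ and $\beta$ is the integral Bockstein. The classes $z$ and $z'$ are polynomials in Stiefel--Whitney classes, so they extend to $X$. The coboundary therefore vanishes, and $\theta\equiv j(w_2U)\pmod 4$.

We pull this identity back to $(DM,SM)$ and apply the Thom isomorphism. This yields a class $b\in H^2(M;\Z)$ with $b\equiv j(w_2)\pmod 4$. In particular $b$ vanishes modulo $2$, so $b=2c$ for an integral class $c$. Then $w_2+(c\bmod 2)$ lies in the kernel of $j$. This kernel is the image of $\Sq^1$, which consists of reductions of integral classes. The proposition follows.
\end{proof}

\section{From characteristic classes to ergodicity}

It remains to treat cases (b), (c) and (d) of Proposition \ref{prop:cases} and to collect the results.

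\subsection{The exceptional groups}

\begin{lemma}\label{lem:exceptional}
In cases (b) and (c) of Proposition \ref{prop:cases} we have $w_2=w_3=0$. In case (d) we have $w_3=0$.
\end{lemma}

\begin{proof}
In case (b) we have $w(N)=w(N\otimes L)$, and (\ref{eq:total}) gives
\[
\sum_{i=0}^7w_i=\sum_{i=0}^7w_i(1+x)^{8-i}.
\]
In degree four this reads $w_2x^2+w_3x=0$. Hence $w_2=w_3=0$.

In case (c) we have $w_2(N\otimes L)=0$, because $G_2$ is simply connected. By (\ref{eq:total}) this class equals $w_2+\binom82x^2=w_2$. So $w_2=0$ and $w_3=\Sq^1w_2=0$.

In case (d), let $\xi$ be the universal bundle of rank $133$ over $B\Ad(E_7)$. We consider the fibration
\[
BE_7\longrightarrow B\Ad(E_7)\longrightarrow K(\Z_2,2),
\]
where $E_7$ is the simply connected group. A root subgroup $SU(2)\subset E_7$ induces an isomorphism on $\pi_3$, and hence an isomorphism $H^4(BE_7)\to H^4(BSU(2))$. Under this subgroup, $\mathfrak{e}_7$ is the sum of $\mathfrak{su}(2)$, sixteen copies of the standard representation on $\R^4$ and a trivial representation of dimension $66$. Thus $w_4(\xi)$ vanishes on $BSU(2)$, and so on $BE_7$.

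The fibre $BE_7$ is $3$-connected. By the Serre exact sequence, $w_4(\xi)$ comes from $H^4(K(\Z_2,2))$, which is generated by the square of the fundamental class. It follows that $w_4(N\otimes L)$ is the square of a class in $H^2(PM)$. In the basis $1,x,\ldots,x^{n-1}$, the coefficient of $x$ in such a square is zero. By (\ref{eq:total}), this coefficient is $(n-3)w_3=w_3$.
\end{proof}

\subsection{Ergodicity and the Bernoulli property}

\begin{proof}[Proof of Theorem \ref{thm:main}]
One of the four cases of Proposition \ref{prop:cases} occurs. In particular, $n$ is even or equal to $7$. In cases (b), (c) and (d), Lemma \ref{lem:exceptional} gives (ii), (v) and (iii), respectively.

In case (a), the results of Section 4 apply to a cover $q:M'\to M$ of odd degree. The transfer $q_!$ is linear over $H^*(M)$ and satisfies $q_!q^*=\mathrm{id}$ modulo $2$. Hence the vanishing statements of Corollary \ref{cor:classes} descend to $M$, which proves (iii) and (iv). If $q^*w_3=a'\,q^*w_2$ with $a'\in H^1(M')$, then $w_3=(q_!a')\,w_2$, which proves (v).

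Let $n=6$. By Proposition \ref{prop:six}, the class $\beta w_2\in H^3(M;\Z)$ vanishes on $M'$. It is then annihilated both by $2$ and by the degree of $q$, so it is zero. This class is the first obstruction to an almost complex structure. It is the only one, because $SO(6)/U(3)=\mathbb{C}P^3$ has trivial homotopy groups in degrees $1,3,4$ and $5$. This proves (i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
We use the existence of closed orientable hyperbolic $n$-manifolds
\begin{itemize}
\item with $w_2\neq 0$ for every $n\geq 4$, due to Martelli, Riolo and Slavich \cite{mrs:20};
\item with $w_3\neq 0$ for every $n\geq 5$, due to Chen \cite[Theorem 1.3]{chen:25};
\item with $w_5\neq 0$ for every $n\geq 10$, due to Bustamante, Reyes and Riolo \cite{brr:26}.
\end{itemize}
We take a manifold of the first kind if $n$ is odd, of the second kind if $n\equiv2\pmod4$, and of the third kind if $n\equiv 4\pmod 8$. By Theorem \ref{thm:main}, the frame flow of every Anosov metric on it is ergodic.

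The geodesic flow of an Anosov metric is mixing, and hence Bernoulli \cite{ratner:74}. An ergodic extension of a mixing volume-preserving Anosov flow by a compact connected semisimple group is mixing \cite{lefeuvre:23}. Finally, a weakly mixing compact group extension of a Bernoulli transformation is Bernoulli \cite{rudolph:78}. Therefore $\Phi_t$ is Bernoulli for every $t\neq0$.
\end{proof}

The last paragraph applies to any ergodic frame flow in our setting. So both conclusions of Brin's conjecture hold on every manifold which violates one of the conditions in Theorem \ref{thm:main}.

\begin{rmk}\label{rmk:limits}
In dimensions $6$ and $7$ nothing more can be deduced from the mere existence of a reduction of $N$. An orthogonal almost complex structure $J$ on $M$ gives the subbundle $\R Jv$ of $N$. A spin $7$-manifold carries a $G_2$-structure \cite{lawson-michelsohn:89}, and the cross product with $v$ defines a complex structure on $N$ up to sign. Moreover, every closed hyperbolic manifold has a stably parallelisable finite cover \cite{sullivan:79}. For arbitrary negatively curved metrics on such a cover, in even dimensions and in dimension $7$, our method gives no information and Brin's conjecture remains open.
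\end{rmk}

\end{document}
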